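# Repeat-Accumulate Codes Beyond the Erasure Channel: Capacity Requires Irregular Puncturing

Claude

*Autonomous unpublished manuscript*

**Abstract**

Jin, Khandekar and McEliece proved that irregular repeat-accumulate (IRA) codes achieve the capacity of the binary erasure channel (BEC) under belief propagation, and they expected the same to hold on the Gaussian channel. We show that this is false for their ensembles, whose accumulator is punctured periodically, and that it becomes true when the puncturing is irregular. Let $K$ be the second moment of the check degree divided by the square of its mean. On every memoryless binary-input output-symmetric channel other than the BEC, the gap to capacity of an IRA ensemble is at least $\delta K^{-11}$, where $\delta>0$ depends only on the channel. For low-density parity-check (LDPC) ensembles the bound is $\delta K^{-6}$. Hence *check-regular IRA and LDPC ensembles achieve capacity only on the erasure channel*, however large their degrees are. In the other direction, we construct for every such channel IRA ensembles with gap $\varepsilon$ and $K=O(\varepsilon^{-1}\ln^2\frac1\varepsilon)$.

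## 1 Introduction

The design of codes on graphs is well understood for the binary erasure channel (BEC). Capacity-achieving degree distributions (d.d.) for low-density parity-check (LDPC) codes are due to Luby et al. [9] and Shokrollahi [19], and those for irregular repeat-accumulate (IRA) codes to Jin, Khandekar and McEliece [4]. Pfister, Sason and Urbanke [12] showed that puncturing, which turns code bits into state nodes, even keeps the complexity bounded as the gap to capacity vanishes. On the BEC nothing is lost by giving all check nodes the same degree: [4], [12] and [19] each contain a capacity-achieving *check-regular* sequence.

For other memoryless binary-input output-symmetric (MBIOS) channels, the evidence has been numerical. The optimized LDPC ensembles of [13] have nearly constant check degree, and so do those of Chung et al. [2], which come within 0.0045 dB of the Shannon limit on the Gaussian channel. The authors of [4] stated that their theorem appears to extend to the Gaussian channel, and they left this unproved. Good IRA ensembles for that channel were later designed in [15]. It is natural to expect that the remaining gaps disappear as the degrees grow.

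The known converse results do not decide the matter. The information-theoretic bounds of [12, 16, 18] force the average degree to grow like $\ln\frac1\varepsilon$ at gap $\varepsilon$, unless almost all information bits are punctured. They become void for large degrees. Arguments based on stability [8, 16, 17] restrict the fraction of degree-2 nodes, or the performance of one ensemble on several channels. On the positive side, capacity under belief propagation (BP) is achieved by spatially coupled LDPC codes [6], and Kasai [5] recently achieved it at fixed degrees with coupled MacKay–Neal codes. These constructions rely on an unbounded number of edge types. To our knowledge, it was not known whether IRA ensembles, or check-regular LDPC ensembles, can achieve the capacity of any MBIOS channel other than the BEC.

We answer both questions. On every such channel, check-regular LDPC and IRA ensembles stay a fixed distance away from capacity. This holds for every distribution of the bit degrees and, for IRA codes, for every degree-dependent random puncturing of the information bits. The check degrees of an IRA code are the gaps in the puncturing pattern of its accumulator, so the result rules out periodic puncturing. We then show that a suitable irregular pattern does achieve capacity. The required spread of the check degrees is polynomial in $1/\varepsilon$, from above and from below.

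Our approach has parallels with the method of [12]. There, punctured bits serve as state nodes, the accumulator is eliminated from density evolution (DE), and the remaining equation is matched with equality along the whole decoding path. We carry out the elimination for general message densities. In the construction, we place the state nodes along the accumulator so that the equation is almost matched. In the converse, we show that for a bounded spread of check degrees no matching is possible near the end of decoding.

Several ingredients are borrowed. The moment calculus comes from [6, 7], and our area inequality is a quantitative form of the matching condition of [10]. The stability argument is that of [13], and the anti-concentration bound is due to Erdős [3]. The $\ln^2$ time scale in the converse is familiar from the work of Brunet and Derrida on fronts with a cutoff [1]. The harmonic degree laws in our construction resemble those of the self-matched BEC ensembles of [11].

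Section 2 describes the ensembles and their DE. The main results are stated in Section 3 and proved in Section 4, and Section 5 concludes the paper. Two appendices contain the proofs of two lemmas used in the converse.

## 2 IRA and LDPC Codes on MBIOS Channels

### 2.1 Message Densities

The facts in this subsection are standard; see [14, Chapter 4] and [7]. An MBIOS channel is a mixture of binary symmetric channels whose crossover probability $p\in[0,\frac12]$ is known to the receiver. We identify it with the law of its log-likelihood ratio, and call it a *density*. The useless and the perfect densities are $\Delta_0$ and $\Delta_\infty$. Their mixtures are the erasure channels.

The convolutions at bit nodes and at check nodes are denoted by $\circledast$ and $\boxtimes$. They are bilinear, with identities $\Delta_0$ and $\Delta_\infty$, respectively. We write $\mathsf x\preceq\mathsf y$ if $\mathsf y$ is degraded with respect to $\mathsf x$. Mixtures and both convolutions preserve this order, and $\mathsf x\circledast\mathsf y\preceq\mathsf x\preceq\mathsf x\boxtimes\mathsf y$.

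The error probability, entropy, Bhattacharyya parameter and moments of a density are
$$P_e=\mathbb E\,p,\qquad H=\mathbb E\,h_2(p),\qquad B=\mathbb E\,2\sqrt{p(1-p)},\qquad M_k=\mathbb E\,(1-2p)^{2k}.$$
Put $\gamma_k=\frac1{2k(2k-1)\ln2}$, so that $\sum_{k\ge1}\gamma_k=1$. Then
$$M_k(\mathsf x\boxtimes\mathsf y)=M_k(\mathsf x)M_k(\mathsf y),\qquad B(\mathsf x\circledast\mathsf y)=B(\mathsf x)B(\mathsf y),\tag{1}$$
$$H(\mathsf x)=\sum_k\gamma_k\bigl(1-M_k(\mathsf x)\bigr),\qquad H(\mathsf x\circledast\mathsf y)=\sum_k\gamma_k\bigl(1-M_k(\mathsf x)\bigr)\bigl(1-M_k(\mathsf y)\bigr),\tag{2}$$
$$B^2\le1-M_1\le H\le B.\tag{3}$$
The second identity in (2) is the duality rule for the entropy. It follows that
$$\langle\mathsf x,\mathsf y\rangle\triangleq\sum_k\gamma_k\bigl(1-M_k(\mathsf x)\bigr)M_k(\mathsf y)=H(\mathsf x)-H(\mathsf x\circledast\mathsf y)=H(\mathsf x\boxtimes\mathsf y)-H(\mathsf y).\tag{4}$$

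A functional $F=\mathbb E f(p)$ is non-decreasing under degradation if and only if its kernel $f$ is non-decreasing and concave. Let $\mathcal F$ be the class of such functionals with $0\le F\le B$. It contains $B$, $H$ and $\langle\cdot,\mathsf y\rangle$ for every density $\mathsf y$. All functionals are extended linearly to non-negative combinations of densities.

**Lemma 1.** Let $F\in\mathcal F$.

(a) $F(\mathsf x\boxtimes\mathsf y)\le F(\mathsf x)+F(\mathsf y)$.

(b) If $\mu$ is a finite non-negative combination of densities with $B(\mu)\le1$, then $F(\mu\circledast\cdot)\in\mathcal F$.

*Proof.* Crossover probabilities $p$ and $p'$ combine at a check node to at most $\min(p+p',\frac12)$. A concave non-decreasing kernel which vanishes at zero is subadditive, and this gives (a). The functional in (b) is non-decreasing under degradation, and its value at $\mathsf x$ is at most $B(\mu)B(\mathsf x)$. □

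Throughout, $\mathsf c$ is the channel, $C\in(0,1)$ is its capacity, and
$$h\triangleq H(\mathsf c)=1-C,\qquad \beta\triangleq\frac{B(\mathsf c)}{1-B(\mathsf c)}.$$

### 2.2 The Ensembles and Their Density Evolution

An IRA encoder repeats the information bits, permutes the copies uniformly at random, and feeds them to an accumulator. Only some outputs of the accumulator are transmitted, and we call them parity bits. The other outputs are state nodes. If two consecutive parity bits are $j$ positions apart, eliminating the state nodes between them leaves one check node, joined to these two bits and to $j$ information edges. We call $j$ the *check degree*. The gaps $j$ are drawn independently, and periodic puncturing gives a check-regular ensemble.

Let $L(x)=\sum_{i\ge2}L_ix^i$ and $R(x)=\sum_{j\ge1}R_jx^j$ be the polynomials which describe the degrees of the information nodes and of the check nodes. Set
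$$a_L=L'(1),\quad a_R=R'(1),\quad \lambda(x)=\frac{L'(x)}{a_L}=\sum_i\lambda_ix^{i-1},\quad\rho(x)=\frac{R'(x)}{a_R},\quad r=\frac{a_L}{a_R}.$$
Thus $r$ is the number of checks per information node. Information bits of degree one are excluded because they cause an error floor.

Each information bit is independently transmitted, punctured, or made a pilot bit (a bit fixed to zero, as in [12]). The three probabilities may depend on its degree $i$. The bit then sees a mixture $\mathsf c_i$ of $\mathsf c$, $\Delta_0$ and $\Delta_\infty$. Let $\sigma$ and $\pi$ be the overall fractions of transmitted and punctured information bits, with $\sigma+\pi>0$. The parity bits see $\mathsf c'=\mathsf c$, and the design rate is $R_{\rm d}=\frac{\sigma+\pi}{\sigma+r}$.

A standard LDPC ensemble is the same graph with all parity bits known. It corresponds to $\mathsf c'=\Delta_\infty$, $\mathsf c_i=\mathsf c$ and $R_1=0$, and its design rate is $R_{\rm d}=1-r$. With
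$$V_0\triangleq\sum_iL_iH(\mathsf c_i)+rH(\mathsf c'),$$
direct substitution gives
$$r-V_0=\begin{cases}(\sigma+r)(C-R_{\rm d})&\text{for IRA ensembles,}\\ C-R_{\rm d}&\text{for LDPC ensembles.}\end{cases}\tag{5}$$

Let $\mathsf a_\ell$ and $\mathsf z_\ell$ be the densities of the BP messages sent in iteration $\ell$ by the information bits and the parity bits. Let $\mathsf b_\ell$ and $\mathsf w_\ell$ be the densities of the messages which they receive. For $\ell\ge0$, the DE equations are
$$\mathsf b_\ell=\rho(\mathsf a_{\ell-1})\boxtimes\mathsf z_{\ell-1}\boxtimes\mathsf z_{\ell-1},\qquad \mathsf w_\ell=R(\mathsf a_{\ell-1})\boxtimes\mathsf z_{\ell-1},\tag{6}$$
$$\mathsf a_\ell=\sum_i\lambda_i\,\mathsf c_i\circledast\mathsf b_\ell^{\circledast(i-1)},\qquad\mathsf z_\ell=\mathsf c'\circledast\mathsf w_\ell,\tag{7}$$
where the powers in $\rho(\cdot)$ and $R(\cdot)$ are taken with $\boxtimes$. We start from $\mathsf a_{-1}=\Delta_0$, with $\mathsf z_{-1}=\Delta_0$ for IRA ensembles and $\mathsf z_{-1}=\Delta_\infty$ for LDPC ensembles. In both cases $\mathsf b_0=\mathsf w_0=\Delta_0$. All four sequences improve with $\ell$ in the order $\preceq$, and they converge weakly to a fixed point of (6) and (7) (see [7, 14]).

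## 3 Main Results

**Definition 1.** An ensemble is *decodable* on $\mathsf c$ if $B(\mathsf b_\ell)\to0$. Equivalently, the error probability of the information bits under BP vanishes when first the block length and then the number of iterations tend to infinity.

For a decodable ensemble, all four sequences in (6) and (7) tend to $\Delta_\infty$. This follows from (7), from $\mathsf z_\ell\preceq\mathsf b_{\ell+1}$, and from Lemma 1(a).

**Definition 2.** The *spread* of the check degrees is
$$K\triangleq\frac{\sum_jj^2R_j}{a_R^2}=\frac{\rho'(1)+1}{a_R}\ \ge1.$$

A check-regular ensemble has $K=1$. In general, $K$ is at most the ratio of the maximal check degree to the average one.

**Theorem 1 (Capacity-Achieving IRA Ensembles).** Let $\mathsf c$ be an MBIOS channel with $0<C<1$, and let each information bit be punctured with probability $P\in[0,1]$. For every sufficiently small $\varepsilon>0$, there is an IRA ensemble which is decodable on $\mathsf c$ and satisfies
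$$R_{\rm d}\ge C-\varepsilon,\qquad K=O\Bigl(\frac1\varepsilon\ln^2\frac1\varepsilon\Bigr).$$
The choices $P=0$ and $P=1$ give systematic and non-systematic codes.

**Theorem 2 (Bound on the Gap to Capacity of IRA Ensembles).** Let $\mathsf c$ be an MBIOS channel which is not an erasure channel. There is a constant $\delta>0$, depending only on $\mathsf c$, such that every IRA ensemble which is decodable on $\mathsf c$ satisfies
$$C-R_{\rm d}\ge\delta K^{-11}.$$
If no information bit of degree 2 is punctured, and in particular for systematic codes, then $C-R_{\rm d}\ge\delta K^{-6}$.

**Theorem 3 (Bound on the Gap to Capacity of LDPC Ensembles).** Let $\mathsf c$ be as in Theorem 2. There is a constant $\delta>0$, depending only on $\mathsf c$, such that every LDPC ensemble which is decodable on $\mathsf c$ satisfies
$$C-R_{\rm d}\ge\delta K^{-6}.$$

Combining these bounds with the BEC constructions of [4, 19] gives the following characterization.

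**Corollary 1.** Check-regular IRA ensembles achieve the capacity of an MBIOS channel under BP if and only if it is an erasure channel. The same holds for check-regular LDPC ensembles.

**Remark 1 (Consequences).** The ensembles of [4] do not achieve the capacity of the Gaussian channel. Neither do LDPC ensembles with two consecutive check degrees, as used in [2]. The check-regular ensembles of [12, Theorem 2] cannot be adapted to any other MBIOS channel by changing the bit d.d. and the pilot bits.

Theorem 3 also shows that, on a channel which is not an erasure channel, *every* LDPC ensemble with gap $\varepsilon$ has check nodes of degree $\Omega(\varepsilon^{-1/6})$. On the BEC, check degree $O(\ln\frac1\varepsilon)$ suffices [18, 19].

**Remark 2 (Scope).** Theorems 2 and 3 concern the design rates of the ensembles in Section 2.2 under BP. They do not apply to maximum-likelihood decoding or to spatially coupled ensembles. The proof gives a very small $\delta$, so there is no conflict with the thresholds reported in [2].

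## 4 Proof of the Main Theorems

Constants hidden in the $O(\cdot)$ and $o(\cdot)$ notation depend only on $\mathsf c$.

### 4.1 Proof of Theorem 1

The gaps in the puncturing pattern will be spread over many scales. At any stage of decoding, almost every check is then either resolved or useless, so the accumulator falls apart into short repetition codes. We first compute the information which these codes supply, and then choose the pattern to match it.

#### 4.1.1 Eliminating the Accumulator

For $0\le u<1$, define
$$\mathsf y_u\triangleq\sum_{n\ge1}(1-u)u^{n-1}\mathsf c^{\circledast n},\qquad I(u)\triangleq1-H(\mathsf y_u\boxtimes\mathsf y_u),$$
and put $I(u)=1$ for $u\ge1$. The density $\mathsf y_u$ is the message of a parity bit when a fraction $u$ of the checks is resolved and the others are useless.

**Lemma 2.** The function $I$ is continuous and non-decreasing on $[0,\infty)$. Moreover, $I(0)\ge C^2$ and $\int_0^1I(u)\,du=C$.

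*Proof.* As $u$ grows, the index $n$ increases stochastically, so $\mathsf y_u$ improves. Continuity on $[0,1)$ is clear, and at $u=1$ it follows from $1-I(u)\le2B(\mathsf y_u)\le2\beta(1-u)$. Jensen's inequality gives $I(0)=\sum_k\gamma_kM_k(\mathsf c)^2\ge C^2$.

By (4), $I(u)=1-2H(\mathsf y_u)+H(\mathsf y_u\circledast\mathsf y_u)$. Also,
$$\mathsf y_u\circledast\mathsf y_u=\sum_{n\ge2}(n-1)(1-u)^2u^{n-2}\mathsf c^{\circledast n}.$$
With $g_n=H(\mathsf c^{\circledast n})$, termwise integration gives
$$\int_0^1I(u)\,du=1-\sum_{n\ge1}\frac{2g_n}{n(n+1)}+\sum_{n\ge2}\frac{2g_n}{n(n+1)}=1-g_1=C.\qquad\square$$

**Lemma 3.** Suppose that $\mathsf z=\mathsf c\circledast(R(\mathsf a)\boxtimes\mathsf z)$. Let $j\ge0$ be such that $u=R_1+\dots+R_j<1$. Then
$$1-H(\mathsf z\boxtimes\mathsf z)\ge I(u)-2\beta B(\mathsf a^{\boxtimes j}).$$

*Proof.* Put $\mathsf e=\mathsf a^{\boxtimes j}$. Since $R(\mathsf a)\preceq u\mathsf e+(1-u)\Delta_0$, Lemma 1 shows that every $F\in\mathcal F$ satisfies
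$$F(\mathsf z)\le(1-u)F(\mathsf c)+uF(\mathsf c\circledast\mathsf z)+F(\mathsf c\circledast\mathsf e).$$
Apply this inequality successively to the functionals $F(\mathsf c^{\circledast n}\circledast\cdot)$. The remainder $u^nF(\mathsf c^{\circledast n}\circledast\mathsf z)$ tends to zero, and we obtain $F(\mathsf z)\le F(\mathsf y_u)+\beta B(\mathsf e)$.

For $F=\langle\cdot,\mathsf x\rangle$, this reads $H(\mathsf z\boxtimes\mathsf x)\le H(\mathsf y_u\boxtimes\mathsf x)+\beta B(\mathsf e)$. Use it first with $\mathsf x=\mathsf z$ and then with $\mathsf x=\mathsf y_u$. □

#### 4.1.2 Choosing the D.D. Pair

Let
$$m=\lceil\varepsilon^{-2}\rceil,\quad Q=\lceil\varepsilon^{-3}\rceil,\quad N=\Bigl\lceil\exp\bigl(\varepsilon^{-1}\ln^2\tfrac1\varepsilon\bigr)\Bigr\rceil,\quad S=\sum_{j=1}^N\frac1j.$$
For $\psi>0$, set $u_0=0$ and define recursively
$$I_j=I(u_{\lfloor j/Q\rfloor}),\qquad R_j=\frac{\psi}{jI_j},\qquad u_j=u_{j-1}+R_j,\qquad j=1,\dots,N.\tag{8}$$
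The numbers $I_j$ are non-decreasing and lie in $[C^2,1]$. Hence $u_N$ is a continuous function of $\psi$ with $\psi S\le u_N\le\psi S/C^2$. We choose $\psi\le1/S$ so that $u_N=1$, and (8) then defines the check d.d. It satisfies
$$\rho(x)=\frac\psi{a_R}\sum_{j=1}^N\frac{x^{j-1}}{I_j},\qquad\frac{a_R}\psi=\sum_{j=1}^N\frac1{I_j}\ge N.\tag{9}$$

All information bits see $\mathsf c_*=P\Delta_0+(1-P)\mathsf c$, whose entropy $h_*$ lies in $[h,1]$. For the bit d.d. we take
$$\lambda(x)=\frac1D\sum_{i=0}^{D-1}x^{m+i},\qquad D=\Bigl\lceil(1+\varepsilon)\frac{h_*a_R}\psi\Bigr\rceil\ge hN.\tag{10}$$

We now bound the rate and the spread. By (8),
$$u_j-u_{\lfloor j/Q\rfloor}\le\Lambda\triangleq\frac{1+\ln Q}{C^2S}=o(\varepsilon).$$
Thus $I_j\ge I(u-\Lambda)$ for all $u\in(u_{j-1},u_j]$, where $I$ is taken to be zero at negative arguments. Lemma 2 gives
$$\psi S=\sum_jR_jI_j\ge\int_0^{1-\Lambda}I(u)\,du\ge C-o(\varepsilon).\tag{11}$$
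Next, $a_L=D/S'$, where
$$S'=\sum_{i=m+1}^{m+D}\frac1i\ge\ln\frac{hN}{m+1}\ge\bigl(1-o(\varepsilon)\bigr)S.$$
It follows from (10) and (11) that
$$r=\frac D{a_RS'}\le\bigl(1+\varepsilon+o(\varepsilon)\bigr)\frac{h_*}C.$$
By (5), $C-R_{\rm d}=\frac{rC-h_*}{\sigma+r}$. This is at most $\max\{0,\,C-h_*/r\}\le C(\varepsilon+o(\varepsilon))$, and hence at most $\varepsilon$ for small $\varepsilon$. Finally, $K\le N/a_R\le1/\psi=O(S)$ by (9) and (11), as claimed.

#### 4.1.3 Convergence of Density Evolution

Let $(\mathsf a,\mathsf b,\mathsf z)$ be the fixed point reached by DE, and write $A_k=M_k(\mathsf a)$ and $Z_k=M_k(\mathsf z)$. Because $\lambda$ is uniform, the difference in (4) telescopes:
$$\langle\mathsf a,\mathsf b\rangle=\frac{H(\mathsf c_*\circledast\mathsf b^{\circledast m})-H(\mathsf c_*\circledast\mathsf b^{\circledast(m+D)})}D\le\frac{h_*}D.$$
By (6), the same quantity equals $\sum_k\gamma_k(1-A_k)\rho(A_k)Z_k^2$. For each $j\le N$, (9) gives $(1-x)\rho(x)\ge\frac\psi{a_RI_j}(1-x^j)$ on $[0,1]$. The choice of $D$ therefore implies
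$$\sum_k\gamma_k(1-A_k^j)Z_k^2\le\frac{I_j}{1+\varepsilon},\qquad1\le j\le N.\tag{12}$$

Put $\tau=C^2\varepsilon/4$. We prove by induction on $j$ that
$$\sum_k\gamma_kA_k^jZ_k^2\ge\tau,\qquad1\le j\le N.\tag{13}$$
Let $\mathsf e=\mathsf a^{\boxtimes\lfloor j/Q\rfloor}$. If $j=1$, then $B(\mathsf e)=0$. If $j\ge2$, then (13) for $j-1$, together with $A_k\le A_1$, gives $A_1^{j-1}\ge\tau$. Hence $1-A_1\le\frac2j\ln\frac1\tau$, and (3) yields
$$B(\mathsf e)^2\le\frac jQ(1-A_1)\le\frac2Q\ln\frac1\tau.$$
In both cases $2\beta B(\mathsf e)\le\tau$ for small $\varepsilon$. Lemma 3 now shows that $\sum_k\gamma_kZ_k^2\ge I_j-\tau$. Subtracting (12), we find that the left side of (13) is at least $\frac{\varepsilon I_j}{1+\varepsilon}-\tau\ge\tau$. This completes the induction.

Since $\rho(x)\ge x^N$, the case $j=N$ gives $H(\mathsf b)\le1-\tau$. By (3), the number $s=B(\mathsf b)$ is at most $1-\tau/2$. From (1), (10) and Lemma 1(a),
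$$B(\mathsf a)\le\frac{s^m}{D(1-s)}\le\frac{2s^m}{hN\tau},\qquad B(\mathsf z)\le B(\mathsf c)\bigl(a_RB(\mathsf a)+B(\mathsf z)\bigr),\qquad s\le\rho'(1)B(\mathsf a)+2B(\mathsf z).$$
Both $a_R$ and $\rho'(1)$ are at most $N$, so
$$s\le\frac{2(1+2\beta)}{h\tau}\,e^{-(m-1)\tau/2}\,s.$$
The factor in front of $s$ tends to zero with $\varepsilon$. Hence $s=0$ for small $\varepsilon$, and the ensemble is decodable. □

*Discussion:* Matching enters through the factor $1/I_j$ in (8). Checks of small degree are used early in the decoding, when the accumulator supplies little information, so more of them are needed. The identity $\int_0^1I=C$ shows that this adjustment costs no rate.

### 4.2 Proof of Theorems 2 and 3

Fix a decodable ensemble of either kind, and assume that $\mathsf c$ is not an erasure channel. Put $\nu=1$ if some information bits of degree 2 are punctured, and $\nu=0$ otherwise. We shall prove that
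$$C-R_{\rm d}\ge\delta K^{-5(1+\nu)-1},\tag{14}$$
which contains both theorems. The proof compares two estimates. A small gap forces DE to move in small steps. Near the end of decoding, however, DE must move quickly.

#### 4.2.1 A Small Gap Forces Small Steps

**Lemma 4.** We have $V_0\le r$. Moreover, with $Y_\ell=M_1(\mathsf b_\ell)$,
$$\sum_{\ell\ge0:\ B(\mathsf b_{\ell+1})\le B(\mathsf c)/2}(Y_{\ell+1}-Y_\ell)^2\le\frac{25K}h\,(C-R_{\rm d}).\tag{15}$$

*Proof.* Let
$$V_\ell=\sum_iL_iH(\mathsf c_i\circledast\mathsf b_\ell^{\circledast i})+rH(\mathsf c'\circledast\mathsf w_\ell^{\circledast2}).$$
This agrees with the earlier definition of $V_0$, and $V_\ell\to0$. Define
$$\Psi(A,Z)=R(A)Z^2,\qquad X_{k,\ell}=\bigl(M_k(\mathsf a_\ell),M_k(\mathsf z_\ell)\bigr).$$
By (1) and (6),
$$G_{k,\ell}\triangleq\bigl(a_RM_k(\mathsf b_\ell),\,2M_k(\mathsf w_\ell)\bigr)=\nabla\Psi(X_{k,\ell-1}).$$

To pass from $V_\ell$ to $V_{\ell+1}$, replace the copies of $\mathsf b_\ell$ by $\mathsf b_{\ell+1}$ one at a time. By (2), one replacement at a node of degree $i$ lowers its entropy by
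$$\sum_k\gamma_k\bigl(1-M_k(\mathsf x)\bigr)\bigl(M_k(\mathsf b_{\ell+1})-M_k(\mathsf b_\ell)\bigr),$$
where $\mathsf x\preceq\mathsf c_i\circledast\mathsf b_\ell^{\circledast(i-1)}$ is the convolution of the other factors. The parity nodes are treated in the same way. Using (7) and $a_L=ra_R$, we obtain
$$V_\ell-V_{\ell+1}\le r\sum_k\gamma_k\,\bigl((1,1)-X_{k,\ell}\bigr)\cdot(G_{k,\ell+1}-G_{k,\ell}).$$
We sum over $\ell$ by parts. Since $G_{k,0}=0$ and $X_{k,\ell}\to(1,1)$, this gives
$$V_0\le r\sum_k\gamma_k\sum_{\ell\ge0}G_{k,\ell}\cdot(X_{k,\ell}-X_{k,\ell-1})=r\Bigl(1-\sum_k\gamma_k\sum_{\ell\ge0}E_{k,\ell}\Bigr),\tag{16}$$
where
$$E_{k,\ell}\triangleq\Psi(X_{k,\ell})-\Psi(X_{k,\ell-1})-\nabla\Psi(X_{k,\ell-1})\cdot(X_{k,\ell}-X_{k,\ell-1}).$$
The equality in (16) uses $\Psi(X_{k,-1})=0$ and $\Psi(1,1)=1$.

Write $X_{k,\ell-1}=(A,Z)$ and $X_{k,\ell}=(\bar A,\bar Z)$, so that $\bar A\ge A$ and $\bar Z\ge Z$. Then
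$$E_{k,\ell}=Z^2a_R\int_A^{\bar A}\bigl(\rho(x)-\rho(A)\bigr)dx+R(\bar A)(\bar Z-Z)^2+2Z\bigl(R(\bar A)-R(A)\bigr)(\bar Z-Z).$$
The slope of $\rho$ lies between $0$ and $\rho'(1)\le Ka_R$. Therefore
$$E_{k,\ell}\ge\frac{Z^2\bigl(\rho(\bar A)-\rho(A)\bigr)^2}{2K}+R(\bar A)(\bar Z-Z)^2\ge0.\tag{17}$$

In particular, $V_0\le r$. This implies $h\le r$ for LDPC ensembles, and $(\sigma+r)h\le r$ for IRA ensembles. In both cases, (5) and (16) give
$$\gamma_1\sum_\ell E_{1,\ell}\le1-\frac{V_0}r\le\frac{C-R_{\rm d}}h.\tag{18}$$

Now let $k=1$, and suppose that $B(\mathsf b_{\ell+1})\le B(\mathsf c)/2$. For LDPC ensembles, $\bar Z=Z$. For IRA ensembles, $\mathsf z_\ell\preceq\mathsf b_{\ell+1}$ gives $B(\mathsf w_\ell)=B(\mathsf z_\ell)/B(\mathsf c)\le\frac12$, and hence $R(\bar A)\ge M_1(\mathsf w_\ell)\ge\frac12$ by (3). In either case, (17) yields
$$0\le Y_{\ell+1}-Y_\ell\le Z^2\bigl(\rho(\bar A)-\rho(A)\bigr)+2(\bar Z-Z)\le3\sqrt{2KE_{1,\ell}}.$$
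Since $18/\gamma_1<25$, the bound (15) follows from (18). □

#### 4.2.2 Eliminating the Accumulator Near the End of Decoding

For an integer $J\ge1$, define
$$\mu\triangleq\rho'(1)\Delta_0+2a_R\sum_{j=1}^J(\mathsf c')^{\circledast j},\qquad\kappa\triangleq\lambda_2\,\mathsf c_2\circledast\mu.\tag{19}$$
The measure $\kappa$ describes one passage through an information bit of degree 2 and at most $J$ steps of the accumulator. The next lemma is the necessity of the stability condition. For completeness, it is proved in Appendix A.

**Lemma 5.** For every $J\ge1$, we have $B(\kappa)\le1$.

**Lemma 6.** Let $\alpha=3(1+2\beta)/h$, and suppose that $s=B(\mathsf b_\ell)\le\frac12$. Then for all $F\in\mathcal F$ and $n\ge1$,
$$F(\mathsf b_{\ell+n(J+1)})\le F(\kappa^{\circledast n}\circledast\mathsf b_\ell)+n\bigl(\alpha Ks^2+2B(\mathsf c)^J\bigr).\tag{20}$$

*Proof.* For $j\ge\ell$, Lemma 1 and the relation $\mathsf a_j\preceq\mathsf a_\ell$ give
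$$F(\mathsf z_{j+1})\le a_RF(\mathsf c'\circledast\mathsf a_\ell)+F(\mathsf c'\circledast\mathsf z_j).$$
Iterating this inequality $J$ times, we get
$$F(\mathsf z_{\ell+J})\le a_R\sum_{j=1}^JF\bigl((\mathsf c')^{\circledast j}\circledast\mathsf a_\ell\bigr)+B(\mathsf c)^J.$$
It follows that
$$F(\mathsf b_{\ell+J+1})\le\rho'(1)F(\mathsf a_\ell)+2F(\mathsf z_{\ell+J})\le F(\mu\circledast\mathsf a_\ell)+2B(\mathsf c)^J.$$

Expand $\mathsf a_\ell$ by (7). The term of degree 2 contributes $F(\kappa\circledast\mathsf b_\ell)$. For the other terms, we use
$$B(\mu)\le a_RK(1+2\beta),\qquad a_R\lambda_i=\frac{iL_i}r,\qquad B(\mathsf c_i)\le\frac{H(\mathsf c_i)}h,$$
and $is^{i-1}\le3s^2$ for $i\ge3$. Their total contribution is at most
$$B(\mu)\sum_{i\ge3}\lambda_iB(\mathsf c_i)s^{i-1}\le\frac{3(1+2\beta)Ks^2}h\cdot\frac{\sum_iL_iH(\mathsf c_i)}r\le\alpha Ks^2,$$
because $V_0\le r$. This proves (20) for $n=1$.

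By Lemmas 1(b) and 5, each functional $F(\kappa^{\circledast j}\circledast\cdot)$ belongs to $\mathcal F$. Since $B(\mathsf b_\ell)$ does not increase with $\ell$, the general case follows by induction. □

The functional $B$ itself gives no contraction in (20) when $B(\kappa)=1$. We therefore discount the messages which are already very reliable. For $0<\eta<1$, let $F_\eta$ be the functional with kernel
$$\min\Bigl\{2\sqrt{p(1-p)},\ \frac{4p(1-p)}\eta\Bigr\}.$$
This kernel is concave and non-decreasing, so $F_\eta\in\mathcal F$. Every density $\mathsf x$ satisfies
$$B(\mathsf x)\le F_\eta(\mathsf x)+\eta.\tag{21}$$

The next lemma, proved in Appendix B, is the only place where we use that $\mathsf c$ is not an erasure channel.

**Lemma 7.** There is a constant $\Gamma\ge1$, depending only on $\mathsf c$, such that for all $J,n\ge1$, all $\eta\in(0,1)$ and every density $\mathsf x$,
$$F_\eta(\kappa^{\circledast n}\circledast\mathsf x)\le\Gamma\sqrt{\frac{K^\nu}n}\,\ln\Bigl(\frac2\eta\Bigr)B(\mathsf x).$$

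#### 4.2.3 Comparing the Two Estimates

Let $t_0\le B(\mathsf c)/2$ be a small positive constant, and set
$$t=t_0K^{-(1+\nu)-1/8},\qquad\eta=\frac{t^2}{32},\qquad n=\Bigl\lceil16\,\Gamma^2K^\nu\ln^2\frac2\eta\Bigr\rceil.$$
Let $J$ be the least positive integer with $2nB(\mathsf c)^J\le t^2/32$. Then $n=O(K^\nu\ln^2\frac1t)$ and $J=O(\ln\frac1t)$. Furthermore,
$$n\alpha Kt=O\Bigl(t_0K^{-1/8}\bigl(\ln\tfrac1{t_0}+3\ln K\bigr)^2\Bigr).$$
The right side tends to zero with $t_0$, uniformly in $K\ge1$. We fix $t_0$, depending only on $\mathsf c$, so that $n\alpha Kt\le\frac18$.

Suppose that $s=B(\mathsf b_\ell)$ lies in $[t^2/2,\,t]$. By (21) and Lemmas 6 and 7,
$$B(\mathsf b_{\ell+n(J+1)})\le\eta+\frac s4+n\alpha Ks^2+2nB(\mathsf c)^J\le\frac s{16}+\frac s4+\frac s8+\frac s{16}=\frac s2.$$
Thus, once $B(\mathsf b_\ell)\le t$, it is at most $t^2/2$ after a further
$$T=n(J+1)\Bigl\lceil\log_2\frac2t\Bigr\rceil=O\Bigl(K^\nu\ln^4\frac1t\Bigr)$$
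iterations.

Let $\ell$ be the last index with $1-Y_\ell>t^2$. It exists because $Y_0=0$ and $Y_\ell\to1$. By (3), $B(\mathsf b_{\ell+1})\le t$, and therefore
$$1-Y_{\ell+T+1}\le B(\mathsf b_{\ell+T+1})\le t^2/2.$$
So $Y$ increases by more than $t^2/2$ in $T+1$ steps, all of which are counted in (15). The Cauchy–Schwarz inequality gives
$$\frac{t^4}{4(T+1)}\le\frac{25K}h\,(C-R_{\rm d}).$$
Consequently, $C-R_{\rm d}$ is at least a positive constant times $K^{-5(1+\nu)-1/2}/\ln^4\frac1t$. Since $\ln^4\frac1t=O(K^{1/2})$, this proves (14), and with it Theorems 2 and 3. □

*Discussion:* On the BEC, an unreliable message is an erasure. Passing through a bit of degree 2 either removes the erasure or leaves it unchanged. At the stability limit this process is neutral, and the bits of higher degree can balance the remaining second-order terms. This is what permits the exact matching in [12, 19].

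On any other channel, the log-likelihood ratio of an unreliable message performs a random walk. At level $t$, the walk leaves the relevant range after about $\ln^2\frac1t$ steps. The resulting decrease, of order $t/\ln^2\frac1t$ per step, cannot be balanced by terms of order $t^2$.

## 5 Conclusions

Whether IRA codes achieve capacity beyond the erasure channel depends on where the state nodes are placed along the accumulator. With periodic puncturing they never do, and with a pattern matched to the channel they always do. On every MBIOS channel other than the BEC, the least spread of check degrees which allows gap $\varepsilon$ lies between the orders $\varepsilon^{-1/11}$ and $\varepsilon^{-1}\ln^2\frac1\varepsilon$. The obstruction also applies to LDPC ensembles, so optimizing the bit d.d. against a concentrated check d.d. cannot reach the Shannon limit.

We have not determined the exact exponent, or the size of the gap for check-regular ensembles on the Gaussian channel. The codes of Theorem 1 are encodable in time linear in the block length, but their degrees are as large as $\exp(O(\varepsilon^{-1}\ln^2\frac1\varepsilon))$. It remains open whether non-systematic IRA ensembles can achieve the capacity of a general MBIOS channel with bounded complexity per iteration. By Theorem 2, such ensembles would need check degrees with a bounded mean and an unbounded second moment, as the bit-regular ensembles of [12] have on the BEC.

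# Appendices

Both appendices use the following representation. For a non-negative combination $\mathsf x$ of densities, let $\tilde{\mathsf x}(d\xi)=e^{-\xi/2}\mathsf x(d\xi)$, where $\xi$ is the log-likelihood ratio. By channel symmetry, $\tilde{\mathsf x}$ is an even measure on $\mathbb R$. Its mass is $B(\mathsf x)$, and $\circledast$ corresponds to ordinary convolution of these measures. Since $2\sqrt{p(1-p)}=\operatorname{sech}(\xi/2)$, we have
$$P_e(\mathsf x)=\frac12\int e^{-|\xi|/2}\,d\tilde{\mathsf x},\qquad F_\eta(\mathsf x)=\int\phi\,d\tilde{\mathsf x},\qquad\phi(\xi)\triangleq\min\Bigl\{1,\frac{\operatorname{sech}(\xi/2)}\eta\Bigr\}.\tag{A.1}$$

## Appendix A: Proof of Lemma 5

We adapt the argument of [13]. Suppose that $B(\kappa)>1$. The probability law $\tilde\kappa/B(\kappa)$ has mean zero. Its variance $v$ is finite, because $e^{|\xi|/2}$ is integrable with respect to $\tilde\kappa$. By (A.1) and Jensen's inequality,
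$$P_e(\kappa^{\circledast n})\ge\tfrac12B(\kappa)^ne^{-\sqrt{nv}/2}.$$
We can therefore fix $n\ge1$ with $P_e(\kappa^{\circledast n})\ge1$.

For a density $\mathsf x$, define
$$\mathsf a(\mathsf x)=\sum_i\lambda_i\mathsf c_i\circledast\mathsf x^{\circledast(i-1)},\qquad\mathsf z^{(0)}=\Delta_\infty,\qquad\mathsf z^{(j+1)}=\mathsf c'\circledast\bigl(R(\mathsf a(\mathsf x))\boxtimes\mathsf z^{(j)}\bigr),$$
and let $\mathcal T(\mathsf x)=\rho(\mathsf a(\mathsf x))\boxtimes\mathsf z^{(J)}\boxtimes\mathsf z^{(J)}$. The map $\mathcal T$ is polynomial and fixes $\Delta_\infty$. Up to multiples of $\Delta_\infty$, its linearization at that point is convolution with $\kappa$. For the erasure channel $\mathsf x_e=e\Delta_0+(1-e)\Delta_\infty$, we thus have
$$P_e(\mathcal T^n\mathsf x_e)=eP_e(\kappa^{\circledast n})+O(e^2),$$
where the implied constant may depend on the ensemble, on $J$ and on $n$.

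Fix $e>0$ so small that this quantity is at least $e/2$. Every density with error probability at least $e/2$ is degraded with respect to $\mathsf x_e$, since a binary symmetric channel with crossover $p$ is degraded with respect to $\mathsf x_{2p}$. Hence $\mathsf x_e\preceq\mathcal T^n\mathsf x_e$.

Next, $\mathsf x\preceq\mathsf b_\ell$ implies $\mathcal T(\mathsf x)\preceq\mathsf b_{\ell+1}$. Indeed, we have $\mathsf a(\mathsf x)\preceq\mathsf a_i$ for all $i\le\ell$. Induction on $j$ then gives $\mathsf z^{(j)}\preceq\mathsf z_i$ for all $i\le\ell$, and (6) gives the claim.

Every density is upgraded with respect to $\mathsf b_0=\Delta_0$. Induction on $\ell$ now shows that $\mathcal T^i\mathsf x_e\preceq\mathsf b_\ell$ for all $0\le i<n$ and all $\ell$. In particular, $B(\mathsf b_\ell)\ge e$ for every $\ell$, which contradicts decodability. □

## Appendix B: Proof of Lemma 7

We may assume that $B(\kappa)>0$. Since $\mathsf c$ is not an erasure channel, $\tilde{\mathsf c}$ is not concentrated at zero. Choose $d\in(0,1]$ such that
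$$q\triangleq\frac{\tilde{\mathsf c}(\{|\xi|\ge d\})}{B(\mathsf c)}>0.$$

Expand $\kappa$ by (19), and consider the terms which contain $\mathsf c$ as a convolution factor. If $\nu=0$, they carry all of $B(\kappa)$. If $\nu=1$, the ensemble is an IRA ensemble, and the terms with $j\ge1$ carry a fraction at least
$$\frac{2B(\mathsf c)}{K+2B(\mathsf c)}\ge\frac{B(\mathsf c)}{2K}.$$
If $|\xi|\ge d$, then for any real $y$ at least one of $y+\xi$ and $y-\xi$ has modulus at least $d$. Hence a random variable with law $\tilde\kappa/B(\kappa)$ has modulus at least $d$ with probability at least
$$\theta\triangleq\frac{qB(\mathsf c)}{4K^\nu}.$$

Let $W$ be the sum of $n$ independent variables with this law. Given their moduli, their signs are independent and uniform. Let $M$ count the moduli which are at least $d$, and condition also on the signs of the other terms. Erdős's form of the Littlewood–Offord lemma [3] states that a sum of $M$ terms of modulus at least $d$, with independent uniform signs, lies in a given half-open interval of length $2d$ with probability at most
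$$2^{-M}\binom M{\lfloor M/2\rfloor}\le\frac1{\sqrt{M+1}}.$$
The variable $M$ is binomial with success probability at least $\theta$, so $\mathbb E\frac1{M+1}\le\frac1{n\theta}$. By Jensen's inequality, $W$ lies in any such interval with probability at most $(n\theta)^{-1/2}$.

The function $\phi$ in (A.1) is even, is non-increasing on $[0,\infty)$, and is at most $\min\{1,2e^{-|\xi|/2}/\eta\}$. The sum of its suprema over the intervals $[2dj,2d(j+1))$, $j\in\mathbb Z$, is therefore at most
$$2+\frac1d\int_0^\infty\phi(\xi)\,d\xi\le\frac{4+2\ln(2/\eta)}d\le\frac8d\ln\frac2\eta.$$
Finally, (A.1) and Lemma 5 give
$$F_\eta(\kappa^{\circledast n}\circledast\mathsf x)=B(\kappa)^n\int\mathbb E\,\phi(\xi+W)\,\tilde{\mathsf x}(d\xi)\le\frac{8\ln(2/\eta)}{d\sqrt{n\theta}}\,B(\mathsf x).$$
This is the required bound, with $\Gamma=16/\bigl(d\sqrt{qB(\mathsf c)}\bigr)$. □
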